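\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\fpl}{f_{\mathrm{pl}}}
\newcommand{\fnull}{f_{\mathrm{null}}}
\newcommand{\fann}{f_{\mathrm{null}}^{\mathrm{ann}}}
\newcommand{\brac}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
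\newtheorem{definition}[theorem]{Definition}

\title{Jensen Gaps of All Orders in the Random Subsequence Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z$ count the embeddings of a binary word of length $\alpha N$ as a subsequence of a uniform word of length $N$. The shorter word is either independent of the longer one (the null model) or a random subsequence of it (the planted model). Jeong and Pernice proved that the quenched free energies of both models differ from the null annealed free energy.

We prove that in each model the quenched free energy lies strictly below the free energy $\lim (qN)^{-1}\log\E Z^q$ of \emph{every} order $q>0$, and that the gap is of exact order $q$ as $q\to0$. This holds at all densities at which the quenched free energy is defined: $\alpha<1/2$ in the null model and $\alpha<1$ in the planted model. The planted case $q=1$ is a conjecture of Jeong and Pernice. We also show that $\log Z$ has variance of exact order $N$ in both models.
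\end{abstract}

\maketitle

\section{Introduction}

For binary words $x$ and $y$, let $Z(x,y)$ be the number of embeddings of $y$ in $x$ as a subsequence, and put $L(x,y)=\log\max\{1,Z(x,y)\}$. The \emph{Random Subsequence Model} of Jeong and Pernice \cite{JP} has partition function $Z=Z(X,Y)$. Here $X$ is a uniform word of length $N$, and $Y$ has length $M=\lfloor\alpha N\rfloor$ and one of two laws.

\medskip
\noindent{\bf Null.} $Y$ is uniform and independent of $X$.

\medskip
\noindent{\bf Planted.} $Y$ is the restriction of $X$ to an independent uniform set of $M$ positions.

\medskip
Write $L=L(X,Y)$, let $h$ be the binary entropy function, and let $\fann(\alpha)=h(\alpha)-\alpha\log2$ be the growth rate of $\E Z$ in the null model. Our starting point is the main theorem of that paper.

\begin{theorem}[{\cite[Theorem 1.1, Proposition 2.3 and Section 3.4]{JP}}]\label{thm:JP}
Fix $\alpha\in(0,1)$.
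\begin{enumerate}
\item[(a)] In the planted model, $L/N$ converges in probability to a constant $\fpl(\alpha)>\fann(\alpha)$. The limit is the same if $Y$ is formed by retaining each letter of $X$ independently with probability $\alpha$.
\item[(b)] In the null model with $\alpha<1/2$, $L/N$ converges in probability to a constant $\fnull(\alpha)$, and $h(2\alpha)/2\le\fnull(\alpha)<\fann(\alpha)$.
\item[(c)] In the null model, $\Prob(Z\ge e^{(\fann(\alpha)-c)N})\le e^{-cN}$ for some $c>0$ and all large $N$.
\end{enumerate}
\end{theorem}

Both strict inequalities are comparisons with the first moment of the null model. We study all positive moments of both models. For $q>0$ and $\bullet\in\{\mathrm{null},\mathrm{pl}\}$, the \emph{free energy of order $q$} is
\[
f_\bullet^{(q)}(\alpha)=\lim_{N\to\infty}\frac1{qN}\log\E_\bullet Z^q .
\]
It is the annealed free energy when $q=1$. By Jensen's inequality it is nondecreasing in $q$ and at least $f_\bullet(\alpha)$. A gap at a small order is therefore stronger than a quenched-annealed gap.

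\subsection{Connections}

\subsubsection{Freezing.}
A quenched-annealed gap does not in general imply a gap at smaller orders. For polymers on trees at low temperature \cite{DS}, the free energy of order $q$ equals the quenched free energy on a whole interval of $q$. This freezing is the signature of one-step replica symmetry breaking. Theorem~\ref{thm:JP} is interpreted in \cite{JP} as evidence of a spin glass phase, and leaves open whether freezing occurs.

\subsubsection{The deletion channel.}
The difference $\fpl(\alpha)-\fann(\alpha)$ is the rate of uniformly random codes on the deletion channel with retention probability $\alpha$ \cite{PIW,JP}. Sun \cite{Sun} showed that it has order $\alpha^3$ as $\alpha\to0$. Replacing $\fpl$ by $\fpl^{(1)}$ gives the explicit upper bound on this rate found in \cite{JP}. Conjecture 5.1 of that paper asserts that the replacement is never exact.

\subsubsection{Fluctuations.}
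Janson and Szpankowski \cite{JS} proved limit laws for subsequence counts when $M=o(\sqrt N)$, under conditions on the pattern, and for constant patterns of up to linear length. For the longest common subsequence, linear variance was conjectured by Waterman \cite{Wat}. Lember and Matzinger \cite{LM} proved it for strongly biased letters, by finding a local modification with a biased effect. Amsalu, Houdr\'e and Matzinger \cite{AHM} treated words with artificially added long constant blocks. We use both ideas, biased modifications and long constant blocks. A difficulty particular to subsequence counts is that $L$ does not have bounded differences: changing one letter can destroy every embedding.

\subsection{Our results}

In both theorems below, $\alpha\in(0,1/2)$ for the null model and $\alpha\in(0,1)$ for the planted model. These are the full ranges of Theorem~\ref{thm:JP}(a) and (b).

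\begin{theorem}[Jensen gaps of all orders]\label{thm:gaps}
In each of the two models there are constants $0<c<C$, depending only on $\alpha$, such that
\[
f_\bullet(\alpha)+cq\ \le\ f_\bullet^{(q)}(\alpha)\ \le\ f_\bullet(\alpha)+Cq\qquad\text{for all }q\in(0,1].
\]
\end{theorem}

The function $q\mapsto qf_\bullet^{(q)}$ is convex and tends to $0$ at $0$. If $f_\bullet^{(q)}$ took the same value twice, it would therefore be constant near $0$, which Theorem~\ref{thm:gaps} excludes. This gives the following extension of the chain of inequalities in Theorem~\ref{thm:JP}.

\begin{corollary}[No freezing]\label{cor:chain}
In both models, $f_\bullet^{(q)}(\alpha)$ is strictly increasing in $q\in(0,\infty)$. For $0<q<1$ and $\alpha<1/2$,
\[
\fnull<\fnull^{(q)}<\fann<\fpl<\fpl^{(q)}<\fpl^{(1)} .
\]
The last three inequalities hold for all $\alpha\in(0,1)$. In particular, \cite[Conjecture 5.1]{JP} is true.
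\end{corollary}

The same arguments give the size of the error in the two weak laws.

\begin{theorem}[Order of the fluctuations]\label{thm:var}
In each of the two models there are constants $0<c<C$, depending only on $\alpha$, such that $cN\le\Var L\le CN$ for all large $N$.
\end{theorem}

\subsection{Outline of the proofs}

In the planted model, Theorem~\ref{thm:JP}(c) allows one to locate the planted embedding at a given position up to an error with exponential tails. So $L$ is additive up to terms of constant order, and both theorems follow quickly. In the null model, the upper bounds come from a coupling that corrects discrepancies only by inserting letters in $X$ and deleting letters from $Y$.

The main work is the pair of lower bounds for the null model. We show that there are contexts in which inserting a single letter in $X$ raises $\E L$ by an arbitrarily large amount. Suppose instead that the effect of a letter is bounded. Then a long run of zeros placed in $X$ must be heavily used by the embeddings, since otherwise a few ones placed inside it would have a large effect. To use such runs, an embedding must arrive at a rare factor of $Y$. By varying the pattern of runs, we find that exponentially many positions of $Y$ compete at a typical position of $X$.

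We contradict this by showing that a pair of uniform words can be made unusually favourable at an entropy cost much smaller than the gain in $L$. With so many competitors, a fresh factor of $X$ would be unusually favourable to one of them. Resampling a factor of $X$ would then increase $L$ too often, given that it preserves the law of $L$.

\subsection{Notation and conventions}

Logarithms are natural, and we omit integer parts where they play no role. We write $v\preceq w$ if $v$ is a subsequence of $w$. A \emph{factor} is a contiguous subword. The \emph{density} of a subset of a finite set $\Omega$ is its uniform measure. The \emph{deficiency} of a law $\mu$ on $\Omega$ is $D(\mu)=\log|\Omega|-H(\mu)$. Laws at total variation distance $\epsilon$ have entropies within $\epsilon\log|\Omega|+\log2$ of each other. We use the variational inequality
\begin{equation}\label{eq:DV}
q\,\E_QG\le\KL(Q\,\|\,P)+\log\E_Pe^{qG},
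\end{equation}
and its consequence that, for a set $\cE$ of density at most $p$,
\begin{equation}\label{eq:ent}
\mu(\cE)\le\frac{2(D(\mu)+\sqrt p)}{\log(1/p)}.
\end{equation}
For a fixed word $v$ and a uniform word $W$ of length $k$, greedy embedding gives
\begin{equation}\label{eq:greedy}
\Prob(v\preceq W)=\Prob\big(\mathrm{Bin}(k,1/2)\ge|v|\big).
\end{equation}

\subsection{Organization}

Section~\ref{sec:planted} treats the planted model, and Section~\ref{sec:conc} proves the null upper bounds. Sections~\ref{sec:local}--\ref{sec:letter} carry out the argument just sketched, and Section~\ref{sec:lower} deduces the null lower bounds. Section~\ref{sec:open} lists open problems.

\section{Preliminaries and the Planted Model}\label{sec:planted}

\subsection{Regularity of the free energies}

We have $Z(xx',yy')\ge Z(x,y)Z(x',y')$. Hence $\E_{\mathrm{null}}Z^q$ is supermultiplicative in $(N,M)$, and it lies between $2^{-M}$ and $2^{qN}$. So $\fnull^{(q)}(\alpha)$ exists, and is the limit along every sequence with $M/N\to\alpha\in(0,1)$. The same holds for $\fpl^{(q)}$, because the planted law has density $Z/\E_{\mathrm{null}}Z$ with respect to the null law.

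From now on write $f=\fnull$. By concatenation, $f$ is concave on $(0,1/2)$. We extend it by continuity to $[0,1/2]$, and set $f(a)=f(1/2)$ for $a>1/2$. Since $h(2a)/2\le f(a)\le h(a)$, we have $f(0)=0$ and $f(a)/a\to\infty$ as $a\to0$. Since $L$ is monotone in $X$, we have $\E L/N\to f(a)$ whenever $M/N\to a\in[0,1/2)$.

Theorem~\ref{thm:JP}(c) is stable in $M$. For some $c,\delta>0$ and all large $N$,
\begin{equation}\label{eq:JP}
\Prob_{\mathrm{null}}\big(Z\ge e^{(\fann(\alpha)-c)N}\big)\le e^{-cN}\qquad\text{whenever }|M-\alpha N|\le\delta N.
\end{equation}
Indeed, extend the words to lengths $N'=N+O(\delta N)$ and $M'=\lfloor\alpha N'\rfloor$ with $0\le M'-M\le N'-N$. With probability at least $2^{-(N'-N)}$ the new letters of $Y$ copy the first new letters of $X$, and then $Z$ does not decrease. In particular,
\begin{equation}\label{eq:gap}
f(a)<\fann(a)\qquad\text{for all }a\in(0,1/2].
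\end{equation}

\subsection{Locating the planted embedding}

In the \emph{channel model}, each letter of a uniform word $X$ of length $n$ is retained independently with probability $\alpha$ to form $Y$. Write $L_n=L(X,Y)$.

Split $X$ at a fixed position. Let $S$ be the number of letters retained from the first part, let $p(m)=\Prob(S=m\mid X,Y)$, and let $\xi=-\log p(S)$. The posterior law of the retained set is uniform on the embeddings. Therefore
\begin{equation}\label{eq:split}
L=L^{(1)}+L^{(2)}+\xi,
\end{equation}
where $L^{(i)}$ is computed from the $i$th part and the letters retained from it.

\begin{lemma}\label{lem:xi}
In the channel model, $\E e^{\xi/2}\le C$, where $C$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
Given $(X,Y)$, let $S'$ be an independent sample from $p$. If $S-S'=R\ge1$, then the second part of $X$ has at least $R$ letters. Let $x$ be the first $R$ of them, extend $Y$ by fair letters, and put $P_m=(x,Y_{m+1}\cdots Y_{m+R})$. The pairs $P_S$ and $P_{S'}$ both have density
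\[
G(x,y)=\sum_m\binom Rm\alpha^m(1-\alpha)^{R-m}\,\frac{Z(x,y_1\cdots y_m)}{\binom Rm2^{-m}}
\]
with respect to the uniform law. Given $S\ge R$, the pair $P_{S-R}$ is uniform, because its two words come from different parts of $X$. Hence
\[
\Prob(S-S'=R)\le\Prob(G(P_{S'})\le1)+\Prob(S\ge R,\ G(P_{S-R})>1)\le\E_{\mathrm{unif}}\min\{G,1\}\le Ce^{-cR}.
\]
The last step uses \eqref{eq:JP} for the terms with $m/R$ near $\alpha$, and the binomial tail bound for the others. By symmetry, $\E(S-S')^2\le C$. Now Cauchy--Schwarz gives
\[
\E e^{\xi/2}=\E\sum_m\sqrt{p(m)}\le C\,\E\Big(\sum_mp(m)\big(1+(m-S')^2\big)\Big)^{1/2}\le C'.\qedhere
\]
\end{proof}

By \eqref{eq:split}, $0\le\E L_{2n}-2\E L_n\le C_0$ for a constant $C_0$. Iterating,
\begin{equation}\label{eq:additive}
n\fpl-C_0\le\E L_n\le n\fpl.
\end{equation}
Next apply \eqref{eq:split} within each dyadic interval $((i-1)2^j,i2^j]\cap[n]$. This gives $L_n=\sum_{j\ge1}T_j$, where $T_j$ is a sum of at most $2n2^{-j}$ independent nonnegative variables, each satisfying Lemma~\ref{lem:xi}. By Minkowski's inequality,
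\begin{equation}\label{eq:fourth}
\|L_n-\E L_n\|_4\le C\sum_j\sqrt{n2^{-j}}\le C'\sqrt n.
\end{equation}

\subsection{Proof of Theorems \ref{thm:gaps} and \ref{thm:var} for the planted model}

In either model it suffices to prove Theorem~\ref{thm:gaps} for small $q$, since $f_\bullet^{(q)}$ is nondecreasing and at most $\log2$.

\medskip\noindent\emph{Upper bound on the gap.}
Let $w_j$ be proportional to $2^{-j/4}$, with $\sum_jw_j=1/2$. Let $j_0$ be the largest $j$ with $q/w_j\le1/4$, so that $2^{-j_0}$ has order $q^4$. The sum $T=\sum_{j>j_0}T_j$ is minus the logarithm of the posterior probability of the numbers of letters retained from the intervals of length $2^{j_0}$. So $\E e^T$ is at most the number $(2^{j_0}+1)^{\lceil n2^{-j_0}\rceil}$ of possible values of these numbers. By H\"older's inequality, for large $n$,
\[
\log\E e^{qL_n}\le q\E L_n+C\sum_{j\le j_0}w_j(q/w_j)^2n2^{-j}+\tfrac12\log\E e^{2qT}\le qn\fpl+C'q^2n.
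\]
Conditioning on $|Y|=\lfloor\alpha n\rfloor$ costs a polynomial factor, so $\fpl^{(q)}\le\fpl+C'q$.

\medskip\noindent\emph{Lower bound on the gap.}
We first note that $\fpl<h(\alpha)$. Indeed $\E_{\mathrm{pl}}Z\le\binom NM\E2^{I-M}$, where $I$ is the size of the intersection of two independent uniform $M$-sets, and $I>(1+\alpha)M/2$ is exponentially unlikely. Fix $k$ with
\[
k(h(\alpha)-\fpl)\ge\log(k+1)+2C_0+1.
\]
When the channel input is $0^k$, the mean of $L$ is at least $kh(\alpha)-\log(k+1)$.

Build an input of length $n$ from $n/k$ independent blocks. Each block is set to $0^k$ with probability $\tau$, and is otherwise uniform. This input has deficiency at most $2^k\tau^2n/k$. Cutting it at the blocks that were set to $0^k$ and using \eqref{eq:additive}, we get $\E L\ge n\fpl+\tau n/k-C_0$. Apply \eqref{eq:DV} conditionally on $|Y|$ and let $n\to\infty$. The result is
\[
q\fpl^{(q)}\ge q\fpl+(q\tau-2^k\tau^2)/k,
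\]
and we take $\tau=2^{-k-1}q$.

\medskip\noindent\emph{Variance.}
In the channel model, let $\varphi$ be the number of occurrences of $0^k$ as a factor of $X$, divided by its mean. By \eqref{eq:additive} and the choice of $k$, conditioning on one such occurrence raises $\E L_n$ by at least $1$. So $\Cov(L_n,\varphi)\ge1$, whereas $\Var\varphi\le C/n$. Let $\Gamma$ be the conditional variance of $L_n$ given the retained set. Since $\varphi$ is independent of that set, Cauchy--Schwarz gives $\E\Gamma\ge cn$. Also $\E\Gamma^2\le Cn^2$ by \eqref{eq:fourth}. So for a large constant $K$, at least half of $\E\Gamma$ comes from the event that $|Y|$ is within $K\sqrt n$ of $\alpha n$.

In the planted model, apply \eqref{eq:split} at the midpoint. Here $\E e^\xi\le N+1$, so $\|\xi\|_2=O(\log N)$. By Stirling's formula, the law of each half has bounded density with respect to the channel model, and this density is bounded below on the event just described. The bound $\Var L\le CN$ now follows from \eqref{eq:fourth}. The bound $\Var L\ge cN$ follows because $L^{(1)}$ and $L^{(2)}$ are independent given the retained set. \qed

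\section{Concentration in the Null Model}\label{sec:conc}

\begin{proposition}\label{prop:conc}
For every $\delta>0$ there are $c,C>0$ such that the following holds in the null model whenever $M\le(1/2-\delta)N$. Adding a fair letter to $X$ raises $\E L$ by at most $C$, and
\[
\Prob(|L-\E L|\ge t)\le Ce^{-ct^2/N}\qquad\text{for all }t\ge0.
\]
\end{proposition}

This gives the null upper bounds in Theorems~\ref{thm:gaps} and~\ref{thm:var}. The proof adapts Marton's sequential coupling \cite{Mar}.

\begin{lemma}\label{lem:twosets}
There is an absolute constant $C$ with the following property. Let $1\le\theta\le N$, let $M\le N_1\le N$, and put $d=\lceil C\sqrt{N\theta}\rceil$. Let $\cE\subseteq\{0,1\}^{N_1}\times\{0,1\}^M$ and $\cE'\subseteq\{0,1\}^{N_1+d}\times\{0,1\}^M$ have densities at least $e^{-\theta}$. Then $L(x',y')\ge L(x,y)-d$ for some $(x,y)\in\cE$ and $(x',y')\in\cE'$.
\end{lemma}

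\begin{proof}
We may assume that $Z\ge1$ on $\cE$. Let $(X,Y)$ and $(X',Y')$ be uniform on the two sets, and extend $X'$ by fair letters. Each pair is generated letter by letter, the $Y$-word first. The \emph{bias} of a letter is the distance from $1/2$ of its conditional probability given the past of its own pair. By the chain rule and Pinsker's inequality, the squared biases of each pair have expected sum at most $\theta/2$. To \emph{compare} two letters is to draw them from a maximal coupling of these conditional laws.

\medskip\noindent\emph{The words $Y$ and $Y'$.}
Compare their next letters. If they differ, discard the letter of $Y$, and go on drawing and discarding letters of $Y$ until one equals the pending letter of $Y'$. Keep that letter and resume comparing. When $Y$ is exhausted, finish drawing $Y'$. If $J$ letters were discarded, the kept letters form the prefix $Y''$ of $Y'$ of length $M-J$.

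Let $u_j=\Prob(Y_j\text{ is discarded}\mid X,Y)$, which depends only on $Y_1,\dots,Y_j$. Given the first of two compared letters, with biases $\beta$ and $\beta'$, a mismatch has probability at most $2(\beta+\beta')$. Hence
\[
u_j\le u_{j-1}\mathbf 1\{Y_j=Y_{j-1}\}+\gamma_j,\qquad\text{where }\sum_j\E\gamma_j^2\le8\theta.
\]
If $\beta_j$ is the bias of $Y_j$, then
\[
\E u_{j-1}^2\mathbf 1\{Y_j=Y_{j-1}\}\le\E u_{j-1}^2(\tfrac12+\beta_j)\le\tfrac34\E u_{j-1}^2+\E\beta_j^2.
\]
Minkowski's inequality now yields $\sum_j\E u_j^2\le C\theta$. In particular $\E J\le C\sqrt{N\theta}$.

For an embedding $\sigma$ of $Y$ in $X$, put $g_j=\sigma(j)-\sigma(j-1)$, with $\sigma(0)=0$. Let $\kappa(\sigma)$ be the sum of $\log(2g_j^2)$ over the discarded $j$. An embedding is determined by its restriction to the kept letters and by the gaps $g_j$ at the discarded ones. Since $\sum_g1/(2g^2)<1$,
\[
Z(X,Y'')\ge\sum_\sigma e^{-\kappa(\sigma)}\ge Z(X,Y)e^{-\bar\kappa},
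\]
where $\bar\kappa$ is the average of $\kappa$ over $\sigma$. As $\sum_j\log^2(2g_j^2)\le CN$, Cauchy--Schwarz gives $\E\bar\kappa\le C\sqrt{N\theta}$.

\medskip\noindent\emph{The words $X$ and $X'$.}
Compare their next letters. After a mismatch, draw letters of $X'$ until the pending letter of $X$ appears. When $X$ is exhausted, wait in the same way for each of the last $J$ letters of $Y'$. The expected number of waits is at most $C\sqrt{N\theta}$. A letter of bias at most $1/4$ ends a wait with probability at least $1/4$, and the expected number of letters of larger bias is at most $8\theta$. So the expected number of letters of $X'$ used is at most $N_1+C\sqrt{N\theta}$.

By Markov's inequality, with positive probability at most $N_1+d$ letters are used and $\bar\kappa\le d$. On that event $Z(X',Y')\ge Z(X,Y'')\ge e^{-d}Z(X,Y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
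Fix $M$. In this proof $L_n$ is computed from the first $n$ letters of $X$, and $F(n)=\E L_n$. Increasing maps form a distributive lattice under pointwise minimum and maximum. Daykin's inequality \cite{Day} states that $|U||V|\le|U\wedge V||U\vee V|$ for subsets of a finite distributive lattice. For letters $a,b$, it gives
\[
Z(axb,y)\,Z(x,y)\le Z(ax,y)\,Z(xb,y).
\]
By \eqref{eq:greedy}, $F(n+2)-2F(n+1)+F(n)\le(n+2)e^{-cn}$ for $n\ge(1-\delta)N$. Since $0\le F(n)\le n$, some increment of $F$ in $[(1-\delta)N,N]$ is at most $C$. So all increments from $N$ on are bounded. Using $\delta/2$ in place of $\delta$, all increments from $(1-\delta)N$ on are at most some $C'$.

Let $m$ be a median of $L_N$. Let $1\le\theta\le cN$, with $c$ so small that $d\le\delta N$ in Lemma~\ref{lem:twosets}. By monotonicity and Markov's inequality, each of the events
\[
\{L_{N+d}\le m+10C'd\},\qquad\{L_{N-d}\ge m-10C'd\}
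\]
has probability at least $0.4>e^{-1}$. Take the first as $\cE'$, or the second as $\cE$. The lemma gives $\Prob(|L_N-m|>(10C'+1)d)\le2e^{-\theta}$. As $0\le L_N\le N$, this is a sub-Gaussian bound for all deviations, and the median may be replaced by the mean.
\end{proof}

We record a consequence. For every $\eta>0$ there is $c>0$ such that, for large $k$ and independent uniform words $W,V$ of lengths $k$ and $\ell\le k$,
\begin{equation}\label{eq:upper}
\Prob\big(Z(W,V)>e^{k(f(\ell/k)+\eta)}\big)\le e^{-ck}.
\end{equation}
When $\ell/k$ is near $1/2$, lengthen $W$ slightly before applying the proposition. For larger $\ell$, use \eqref{eq:greedy}.

\section{The Null Model Near a Random Position}\label{sec:local}

We need to allow small perturbations of the law of $X$.

\begin{definition}[Backgrounds]\label{def:background}
Let $X$ be a concatenation of $n$ independent random words, called \emph{slots}, with common law $\pi$. Let $Y$ be an independent uniform word of length $M$. Cut $X=AB$ at a uniformly chosen one of its $n+1$ slot boundaries, and for a word $w$ put
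\[
\Delta(w)=L(AwB,Y)-L(AB,Y).
\]
A \emph{background with parameter $\alpha\in(0,1/2)$} is a sequence of such models in which $n\to\infty$, $M/n\to\alpha$, the probabilities $\pi(0)$ and $\pi(1)$ of the one-letter words tend to $1/2$, and the mean slot length tends to $1$.
\end{definition}

The function $\Delta$ is monotone for $\preceq$. Probabilities concerning a background are understood as limits along a fixed free ultrafilter. All inserted words and auxiliary parameters are fixed before this limit is taken, and random inserted words are independent of $(A,B,Y)$.

In a background, $X$ contains a uniform subsequence of length $n-o(n)$ with high probability. So $Y\preceq X$ with high probability, and $\E L\ge nf(\alpha)-o(n)$. If $W$ is uniform of length $k$, then $(A,W,B)$ is within $o(1)$ in total variation of a sequence of $n+k$ slots with a uniformly chosen window of $k$ slots. In particular, for independent uniform $W_1,W_2$, the triple $(AW_1,W_2B,Y)$ is again a background up to $o(1)$ in total variation.

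For an embedding of $Y$ in $AWB$, the \emph{entry point} $m$ is the number of letters placed in $A$. The \emph{visible word} $V$ is the factor of $Y$ placed in $W$. We write $\brac\cdot$ for averages and probabilities over a uniform embedding. The number of embeddings with given $m$ and $|V|$ is $Z(W,V)$ times a factor that does not depend on $W$. Therefore
\begin{equation}\label{eq:replace}
e^{\Delta(w)-\Delta(W)}\ge\brac{Z(w,V)/Z(W,V)}\qquad\text{for every word }w.
\end{equation}
Where needed, $Y$ is extended by fair letters so that factors of any length can be read from it.

\begin{lemma}[Rare windows]\label{lem:chain}
Let $\cB\subseteq(\{0,1\}^k)^{K+1}$ have density at most $p>0$.
\begin{enumerate}
\item[(a)] Consider tuples made of $k$ consecutive one-letter slots of $X$ and $K$ factors of $Y$ of length $k$. With probability tending to $1$, there is no sequence of $6np^{1/(K+1)}$ such tuples in $\cB$ whose factors are all disjoint and whose positions increase in each coordinate.
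\item[(b)] Let $W$ be uniform of length $k$, and draw $K$ independent uniform embeddings of $Y$ in $AWB$. Let $y^i$ be the $k$ letters of $Y$ that follow the $i$th entry point. The probability that all visible words are nonempty, the entry points are at least $k$ apart, and $(W,y^1,\dots,y^K)\in\cB$, is at most $CK^2k^2p^{1/(K+1)}$. Here $C$ is absolute.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $n$, the expected number of sequences of length $s$ in (a) is at most $\binom ns^{K+1}(2p)^s$. This tends to $0$ for the stated $s$.

For (b), fix the slots and the embeddings, and let $U$ be the set of window positions at which the event holds. Each embedding uses a letter of every window in $U$. So for each embedding, at most $k$ elements of $U$ share an entry point. The factors belonging to one element of $U$ therefore meet those of at most $CK^2k^2$ others. A greedy selection gives a sequence as in (a) of length $|U|/(CK^2k^2)$.
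\end{proof}

\begin{lemma}[Typical windows]\label{lem:typical}
For each $k$, take a background with parameter $\alpha_k$, where $\alpha_k\to a\in(0,1/2]$. Tile its slots by windows of $k$ slots, with any fixed offset. Let $W$ be a uniformly chosen window and $V$ its visible word under a uniform embedding. As $k\to\infty$, the following hold.
\begin{enumerate}
\item[(a)] Every limit law of $|V|/k$ has mean $a$, and is supported in a subinterval of $(0,1/2]$ on which $f$ is affine.
\item[(b)] There is $a_0=a_0(a)>0$ such that, with probability tending to $1$, the word $V$ has at least $a_0k$ zeros and $\log Z(W,V)\le kf(|V|/k)+o(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eta>0$. Let $\cB$ consist of the pairs $(w,y)$ such that some prefix $v\preceq w$ of $y$ has one of the following properties: $|v|>(1/2+\eta)k$; or $\log Z(w,v)>k(f(|v|/k)+\eta)$; or $|v|\ge\eta k$ and $v$ has fewer than $|v|/3$ zeros. By \eqref{eq:greedy} and \eqref{eq:upper}, $\cB$ has exponentially small density. By Lemma~\ref{lem:chain}(b), with an extra factor $k$ for the fixed offset, $V$ has one of these properties with probability $o(1)$.

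Windows containing a slot that is not a single letter have expected number and total length $o(n)$. The entry points of all the windows have joint entropy $O(n\log k/k)$. Given them, the embedding is uniform within each window. Hence
\[
\E\log Z(W,V)\ge kf(\alpha_k)-O(\log k),\qquad\E|V|=\alpha_kk.
\]
Any limit $\zeta$ of $|V|/k$ thus takes values in $[0,1/2]$ and has $\E\zeta=a$ and $\E f(\zeta)\ge f(a)$. By concavity, $f$ is affine on the convex hull of its support. Since $f(x)/x\to\infty$ as $x\to0$, this interval stays away from $0$ by an amount depending only on $a$. Both parts follow.
\end{proof}

The backgrounds in Lemma~\ref{lem:typical} are arbitrary, so its error terms are uniform over backgrounds with a given parameter. Averaging over the offset shows that it also applies to a uniform word $W$ inserted at the cut.

\begin{lemma}[Comparison of uniform words]\label{lem:compare}
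For every $\epsilon>0$ there is $c>0$ such that the following holds for large $k$, in every background. If $W,W'$ are independent uniform words of lengths $k$ and at least $(1+\epsilon)k$, then
\[
\Prob\big(\Delta(W)>\Delta(W')+\epsilon k\big)\le e^{-ck}.
\]
\end{lemma}

\begin{proof}
We may assume $|W'|=(1+\epsilon)k$. Call $(w,w',v)$ bad if $Z(w,v)>\frac12e^{\epsilon k}Z(w',v)$. For an independent uniform $v$ of any length $\ell\le k$, the triple $(W,W',v)$ is bad with probability at most $e^{-3c'k}$. For $\ell>(1/2+\epsilon/4)k$ this follows from \eqref{eq:greedy}. For smaller $\ell$, extend $W$ to the length of $W'$ and apply Proposition~\ref{prop:conc} to both words.

So the pairs $(w,y)$ such that $\Prob((w,W',v)\text{ is bad})>e^{-c'k}$ for some prefix $v$ of $y$ have density at most $e^{-c'k}$. The empty word is never bad. By Lemma~\ref{lem:chain}(b), it is exponentially unlikely that $(W,W',V)$ is bad, where $V$ is the visible word of a uniform embedding in $AWB$. But if $\Delta(W)>\Delta(W')+\epsilon k$, then \eqref{eq:replace} shows that this triple is bad for at least half of the embeddings.
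\end{proof}

\section{Large Gains at Small Entropy Cost}\label{sec:cheap}

Call a random pair $(W,V)$ of words of lengths $k$ and $\ell$ \emph{feasible} if $V\preceq W$ almost surely. Let $\cA$ be the closure of the set of triples
\[
\frac1k\big(\ell,\ \E\log Z(W,V),\ I(W;V)\big)
\]
over feasible pairs in which \emph{both words are uniform}. By concatenation, $\cA$ is convex. It contains $(0,0,0)$ and, taking $W=V$, the point $(1,0,\log2)$. The planted model contributes $(a,\fpl(a),\fpl(a)-\fann(a))$.

\begin{proposition}[Cheap gains]\label{prop:cheap}
Fix $a_1\in(0,1/2)$ and $\lambda>0$. For all sufficiently small $\iota>0$ and every $a\in[a_1,1/2]$, there is $s\ge f(a)+\lambda\iota$ with $(a,s,\iota)\in\cA$.
\end{proposition}

\subsection{Two coupling lemmas}

\begin{lemma}[Repair]\label{lem:repair}
Fix $\delta>0$, and let $k\to\infty$ with $\ell\le(1/2-\delta)k$. Let $\mu$ and $\nu$ be laws on words of lengths $k$ and $\ell$ that admit a feasible coupling, with $D(\mu)=o(k)$. Then every coupling of $\mu$ and $\nu$ under which $\Prob(V\preceq W)\to1$ is within $o(1)$ in total variation of a feasible coupling of $\mu$ and $\nu$.
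\end{lemma}

\begin{proof}
Call the given coupling $P$. By \eqref{eq:ent} and \eqref{eq:greedy}, there is a positive $\epsilon=o(1)$ such that $P(V\not\preceq W)\le\epsilon$ and $\mu\{w:v\not\preceq w\}\le\epsilon^2$ for every $v$. Call $w$ bad if $\nu\{v:v\not\preceq w\}>\epsilon$. The bad words have $\mu$-mass at most $\epsilon$.

We build the coupling in three parts. First, take a feasible coupling and keep its restriction to bad $w$. Let $\mu_1,\nu_1$ be the marginals that remain to be coupled. Second, add the measure
\[
(1-\sqrt\epsilon)\,P(w,v)\,\mathbf 1\{v\preceq w\}\,\frac{\mu_1(w)}{\mu(w)}\,\frac{\nu_1(v)}{\nu(v)}.
\]
The remaining marginals satisfy $\mu_2\ge\sqrt\epsilon\,\mu_1$ and $\nu_2\ge\sqrt\epsilon\,\nu_1$, and have equal mass at most $\sqrt\epsilon+3\epsilon$. In the bipartite graph of the relation $\preceq$, each word in either support is adjacent to mass at least $\sqrt\epsilon(1-2\epsilon)$ on the other side. This is more than half of the mass, so Hall's condition holds. A feasible coupling of $\mu_2$ and $\nu_2$ therefore exists, and is the third part.
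\end{proof}

For uniform marginals the planted law is a feasible coupling. Applying the lemma to the independent coupling gives
\begin{equation}\label{eq:base}
(a,f(a),0)\in\cA\qquad\text{for all }a\in[0,1/2].
\end{equation}

\begin{lemma}[Robust couplings]\label{lem:robust}
Let $(a,s,\iota)\in\cA$ with $0<a\le1/2$, and let $0<\delta<\iota/4$. There is $\eta\in(0,\delta/4)$ such that the following holds as $k\to\infty$, with $k'=k+\lceil\delta k\rceil$, uniformly in $|\ell/k-a|\le\eta$. There is a set $\cG\subseteq\{0,1\}^{k'}\times\{0,1\}^\ell$ such that:
\begin{enumerate}
\item[(a)] $\cG$ has density at most $e^{-\iota k/2}$, and on $\cG$ we have $v\preceq w$ and $\log Z(w,v)\ge(s-\delta)k$;
\item[(b)] any laws $\mu$ on $\{0,1\}^{k'}$ and $\nu$ on $\{0,1\}^\ell$ of deficiency at most $k^{1/4}$ have a coupling of deficiency at most $(\iota+\delta)k$ that gives $\cG$ probability $1-o(1)$.
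\end{enumerate}
\end{lemma}

\begin{proof}
Fix a feasible pair of uniform words whose triple is very close to $(a,s,\iota)$, and take $\eta$ small. Divide the lengths $k'$ and $\ell$ into $r=\lfloor\sqrt k\rfloor$ nearly equal blocks. On block $i$ define a feasible coupling $P_i$ of uniform words as follows. Concatenate as many independent copies of the fixed pair as the shorter word allows, append the same $O(1)$ fair letters to both words, and fill up the longer word with fair letters. The extra $\delta k$ letters leave room for this.

We may assume $D(P_i)\le(\iota+\delta/2)k/r$. Call a pair of blocks \emph{strong} if it has $\log Z\ge(s-\delta/2)k/r$ and if $P_i$ gives it at least $e^{(\iota-\delta/2)k/r}$ times its uniform probability. By the law of large numbers, strong pairs have $P_i$-probability $1-o(1)$. Let $\cG$ consist of the pairs of words in which every block embeds in its partner and at least $(1-\delta/2)r$ pairs of blocks are strong. Its density is at most $2^re^{-(1-\delta/2)(\iota-\delta/2)k}$, and (a) follows.

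For (b), generate the two words block by block. Let $\mu_i,\nu_i$ be the conditional laws of the next blocks, each given its own past. Let $\phi_i,\psi_i$ be their densities with respect to the uniform laws, and put $\tau=k^{-1/8}$. Couple $\mu_i$ and $\nu_i$ by taking the measure
\[
(1-\tau)\,P_i(w,v)\min\{1,\phi_i(w)\}\min\{1,\psi_i(v)\}
\]
and coupling the remaining marginals independently.

The chain rule gives $\sum_i\E[D(\mu_i)+D(\nu_i)]\le2k^{1/4}$. By Pinsker's inequality, the block coupling is therefore at distance $o(1)$ from $P_i$, on average over $i$ and the past. This gives the deficiency bound, and shows that all but $o(r)$ pairs of blocks are strong with high probability. The independently coupled part is at most $\tau^{-1}\mu_i\otimes\nu_i$. By \eqref{eq:ent} and \eqref{eq:greedy}, the probability that some block fails to embed is at most
\[
\frac C{\tau\sqrt k}\sum_i\big(\E D(\mu_i)+e^{-c\sqrt k}\big)=O(k^{-1/8}).\qedhere
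\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:cheap}}

We plant favourable windows at sparse random places along a uniform embedding. The entropy of the places refunds part of their cost. Counting the possible locations of rare favourable regions is also the idea behind Junk's lower bound on the moment exponent of directed polymers in weak disorder \cite{Junk}.

For $a\in(0,1/2]$, put
\[
\lambda(a)=\sup\big\{(s-f(a))/\iota:\ (a,s,\iota)\in\cA,\ \iota>0\big\}.
\]
It suffices to show that $\lambda(a)=\infty$ for every $a$. Indeed, a point with $\iota>0$ and $s>f(a)+\lambda\iota$ can be mixed with $(0,0,0)$ or $(1,0,\log2)$ to give such points at all nearby $a$. By compactness their third coordinates may be taken bounded below on $[a_1,1/2]$. Mixing with \eqref{eq:base} then gives any smaller $\iota$.

We may also assume that $a$ is not interior to a subinterval of $[0,1/2]$ on which $f$ is affine. Otherwise we mix points for the two ends of the maximal such interval. The planted point and \eqref{eq:gap} give $\lambda(a)>1$. We will show that
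\begin{equation}\label{eq:improve}
\lambda(a)\ge\frac{s-f(a)-\iota/5}{4\iota/5}\qquad\text{whenever }(a,s,\iota)\in\cA\text{ and }s-f(a)>\iota>0.
\end{equation}
Then $\lambda(a)\ge(5\lambda(a)-1)/4$, which forces $\lambda(a)=\infty$.

\medskip\noindent\emph{The construction.}
Fix a small $\delta$. Take $\eta$, $k'$ and the sets $\cG$ from Lemma~\ref{lem:robust}, and put $\rho=e^{-\iota k/5}$. Choose $\alpha_k<a$ with $|a-\alpha_k|+|f(a)-f(\alpha_k)|\le\delta\rho$. Let $X,Y$ be independent uniform words of lengths $N=Tk$ and $M=\alpha_kN$. We let $T\to\infty$ first, and $o(\cdot)$ refers to the subsequent limit $k\to\infty$.

Cut $X$ into windows $w_1,\dots,w_T$, and let $v_j$ be their visible words under a uniform embedding. On the negligible event $Y\not\preceq X$, let all $v_j$ be empty. Independently choose a uniform set $S$ of $r=\rho T$ multiples of $3$ in $[T]$. Pad each window indexed by $S$ with fair letters to length $k'$.

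Now treat the indices $j\in S$ in increasing order. Let $\cF_j$ consist of $S$, the length $|v_j|$, and all current letters of the long word outside window $j$. Given $\cF_j$, the padded window and $v_j$ form a feasible pair. Suppose that $|v_j|$ is within $\eta k$ of $ak$ and that both conditional marginals have deficiency at most $k^{1/4}$. Then Lemmas~\ref{lem:robust} and~\ref{lem:repair} give a feasible coupling of the same marginals, with deficiency at most $(\iota+\delta+o(1))k$, under which $\cG$ has probability $1-o(1)$. In that case redraw the window from this coupling, conditionally on $v_j$. Otherwise leave it alone.

Each step preserves the law of the long word given $S$. The final word $X'$ is therefore uniform, and it contains $Y$ whenever $X$ does.

\medskip\noindent\emph{Almost all selected windows are redrawn.}
The length condition holds with probability $1-o(1)$, on average over $j$, by Lemma~\ref{lem:typical}(a) and our assumption on $a$. The window is uniform until we condition on $|v_j|$, so its mean deficiency is at most $\log(k+1)$. The data $\cF_j$ are a function of $X$, $v_1,\dots,v_{j-1}$, $|v_j|$ and independent randomness. So the mean deficiency of $v_j$ is at most
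\[
\E|v_j|\log2-H(v_j\mid X,v_1,\dots,v_{j-1})+\log(k+1).
\]
The $v_j$ determine $Y$ outside a negligible event, so these bounds sum over $j\in[T]$ to $O(T\log k)$. Markov's inequality proves the claim. In particular, all but $o(r)$ selected windows, in expectation, form a pair in $\cG$ with their $v_j$.

\medskip\noindent\emph{The gain.}
Let $\Pi$ list the entry points and visible lengths at the selected windows. Given $S$, it has entropy at most
\[
\log\binom{M+r}r+r\log(k+1)=(\iota/5+o(1))rk.
\]
Restricting to embeddings with the observed $\Pi$ lowers the mean of $L$ by at most this amount. The restricted count is a product, with one factor for each selected window. On average, the logarithm of this factor was at most $(f(a)+o(1))k$ by Lemma~\ref{lem:typical}, and is now at least $(s-\delta-o(1))k$. Hence
\begin{equation}\label{eq:gain}
\E L(X',Y)\ge Nf(a)+\rho N\big(s-f(a)-\iota/5-3\delta\big).
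\end{equation}

\medskip\noindent\emph{The cost.}
Given $(Y,S)$, the unselected letters are uniform. Given everything generated before it, a redrawn window has mean entropy at least $k'\log2-(\iota+\delta+o(1))k$. So
\begin{equation}\label{eq:cond}
H(X'\mid Y,S)\ge H(X')-(\iota+\delta+o(1))rk.
\end{equation}

We claim that $H(S\mid X',Y)=o(rk)$. A \emph{chain} is a sequence of pairs in the sets $\cG$, each made of a factor of $X'$ and a factor of $Y$, whose starting positions increase by at least $2k'$ in $X'$ and by at least $1$ in $Y$. Choose a longest chain as a function of $(X',Y)$. The selected windows show that, in expectation, it falls short of length $r$ by $o(r)$.

Its members that avoid all selected windows are pairs of factors of $X$ and $Y$. Keeping one in every $k'$ of them makes the factors disjoint. By Lemma~\ref{lem:chain}(a), their number is at most $Ck^{3/2}Ne^{-\iota k/4}=o(r)$. Each selected window meets at most one member of the chain. So the chain has at most $r+o(r)$ members, and meets all but $o(r)$ selected windows in expectation. The positions of the windows it meets can be described with $O(r\log k)$ nats, and those of the others with $o(r)\log(Ck/\rho)+O(r)=o(rk)$ nats. This proves the claim.

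The set $S$ is independent of $Y$, and $H(S)\ge r\log(1/3\rho)$. So $I(X';S\mid Y)\ge(\iota/5-o(1))rk$. Together with \eqref{eq:cond}, this gives
\begin{equation}\label{eq:cost}
I(X';Y)\le\rho N(4\iota/5+2\delta).
\end{equation}

Finally, use Lemma~\ref{lem:repair} to make $(X',Y)$ feasible, at a cost that is negligible as $T\to\infty$. Append the same $O(\delta\rho N)$ fair letters to both words so that the ratio of their lengths becomes $a$. By \eqref{eq:gain} and \eqref{eq:cost},
\[
\lambda(a)\ge\frac{s-f(a)-\iota/5-O(\delta)}{4\iota/5+O(\delta)}.
\]
Letting $\delta\to0$ proves \eqref{eq:improve}. \qed

\section{The Effect of One Letter Is Unbounded}\label{sec:letter}

\begin{proposition}\label{prop:letter}
For every $\alpha\in(0,1/2)$ and $\Lambda\ge1$ there is $k_0$ with the following property. Consider a single model as in Definition~\ref{def:background}, with $n\ge k_0$, $|M/n-\alpha|\le1/k_0$, $\min\{\pi(0),\pi(1)\}\ge1/2-1/k_0$, and mean slot length at most $1+1/k_0$. Then there are words $w\preceq w'$ with $|w'|=|w|+1\le k_0$ and
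\[
\E[\Delta(w')-\Delta(w)]\ge\Lambda.
\]
\end{proposition}

Suppose this fails for every $k_0$. By Markov's inequality, the counterexamples form a background in which
\begin{equation}\label{eq:lip}
\Prob\big(\Delta(w')-\Delta(w)>x\big)\le\Lambda(|w'|-|w|)/x\qquad\text{for all }w\preceq w'\text{ and }x>0.
\end{equation}
This property passes to the backgrounds $(AW_1,W_2B,Y)$. We assume \eqref{eq:lip} throughout the section and derive a contradiction. All constants and thresholds are uniform over the backgrounds with parameter $\alpha$ that satisfy it.

\subsection{First consequences}

Take disjoint factors of a word containing $Y$. In front of each, insert $(0^g1)^r$, where $r$ is the length of the factor. A letter of $Y$ embedded at the $i$th position of the factor can be moved to the $i$th copy of $0^g1$, in $g$ ways if it is a zero. All the resulting embeddings are distinct. By Jensen's inequality,
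\begin{equation}\label{eq:dup}
\text{the insertions raise $L$ by at least }\brac z\log g,
\end{equation}
where $z$ is the number of zeros of $Y$ embedded in the factors.

\begin{lemma}\label{lem:first}
\begin{enumerate}
\item[(a)] There are $a_1\in(0,1/2)$ and $c_1>0$ such that, for a uniform $W$ of large length $k$, we have $\brac{|V|<a_1k}\le e^{-c_1k}$ with probability at least $0.98$.
\item[(b)] For $\epsilon\in(0,1)$ there is $c>0$ with the following property. Let $W$ be uniform of length $k$, and let $U_1,\dots,U_r$, with $r\le e^{ck}$, each be uniform of length $(1+\epsilon)k$. Their joint law is arbitrary. Then $\max_i\Delta(U_i)\le\Delta(W)+302\Lambda\epsilon k$ with probability at least $0.99-o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With high probability $(001)^{k/7}\preceq W$. Apply \eqref{eq:dup} and Lemma~\ref{lem:typical}(b) to the first $k/7$ letters of $B$. They give $\Delta(W)\ge2c_1k$ with probability $1-o(1)$, for some $c_1>0$. Every word $v$ shorter than $a_1k$ embeds in $(01)^{a_1k}$, and has $Z(W,v)\le e^{h(a_1)k}$. So
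\[
\brac{|V|<a_1k}\le\exp\big(h(a_1)k+\Delta((01)^{a_1k})-\Delta(W)\big).
\]
By \eqref{eq:lip}, $\Delta((01)^{a_1k})\le200\Lambda a_1k$ with probability at least $0.99$. Take $a_1$ small.

(b) Let $W'$ be an independent uniform word of length $(1+2\epsilon)k$. Extend $W$ by fair letters to a word $W''$ of length $(1+3\epsilon)k$. By Lemma~\ref{lem:compare} with parameter $\epsilon/3$ and a union bound, with high probability
\[
\max_i\Delta(U_i)\le\Delta(W')+\epsilon k\le\Delta(W'')+2\epsilon k.
\]
Now apply \eqref{eq:lip} to $W\preceq W''$.
\end{proof}

\subsection{Many entry points}

\begin{lemma}\label{lem:rich}
There is $C_1$ such that the following holds for all large $R$ and every uniform word of length at least $C_1R$ inserted at the cut. With probability at least $0.9$,
\begin{equation}\label{eq:rich}
\brac{m\notin E}\ge e^{-C_1R}\qquad\text{for every set $E$ of at most $e^R$ integers.}
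\end{equation}
\end{lemma}

\begin{proof}
We choose constants in the following order. With $a_0$ from Lemma~\ref{lem:typical}, take an integer $g$ with $\frac12a_0\log g\ge100\Lambda+1$. Take $\delta>0$ with $h(\delta)+906\Lambda\delta\le1/(2g)$. Put $C_2=\lceil1000\Lambda\rceil$, and take $\rho\le\delta/(32C_2)$ with $1/\rho$ an integer. Take a large integer $K$, and then a large multiple $b_1$ of $g$. Take multiples $b_2<\dots<b_K$ of $b_1$ such that the intervals $(\delta b_j/4,\,b_j/\rho]$, $j\in[K]$, are disjoint. Let $Q$ be a common multiple of the numbers $b_j/\rho$. Finally put $k=RQ$ and $t=300\Lambda\rho k$, and let $R\to\infty$.

Let $W$ be uniform of length $k$, divided into $R$ \emph{sections} of length $Q$. Give the sections independent uniform colours in $[K]$. Divide each section of colour $j$ into \emph{cells} of length $b_j/\rho$, and insert $0^{b_j}$ in front of each cell. Call the result $W^0$. It has $\rho Q$ inserted zeros in each section.

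Form $\widehat W$ from $W^0$ as follows. Replace each inserted zero by fresh fair letters, up to and including the first zero among them. Then extend by fair letters, or truncate, to length $(1+3\rho)k$. Given the colours, $\widehat W$ is uniform, so it is \emph{independent of the colours}. Also $W^0\preceq\widehat W$, except with exponentially small probability.

Let $E$ be the set of the $\lfloor e^R\rfloor$ most likely entry points for $A\widehat WB$. We show that $\brac{m\notin E}\ge e^{-t}$ for this word with probability at least $0.9$. This proves the lemma with $C_1=300\Lambda Q$, since the excess of a longer word can be absorbed into $B$.

\medskip\noindent\emph{Step 1: the inserted zeros produce a gain.}
Form $W^1$ from $W^0$ by replacing each inserted run $0^b$ by $(0^g1)^{b/g}$. Apply \eqref{eq:dup} to the first $b/g$ letters of each cell. These factors have total length $\rho k/g$. Since $b_1$ is large, Lemma~\ref{lem:typical}(b) and Markov's inequality give $\brac z\ge a_0\rho k/(2g)$ with probability at least $0.99$. By \eqref{eq:lip}, $\Delta(W^1)-\Delta(W^0)\le100\Lambda\rho k/g$ with probability at least $0.99$. Applying \eqref{eq:lip} also to $W\preceq\widehat W$, we get, with probability at least $0.97-o(1)$,
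\begin{equation}\label{eq:step1}
\Delta(W^0)\ge\Delta(W)+\rho k/g,\qquad\Delta(\widehat W)\le\Delta(W)+t.
\end{equation}

\medskip\noindent\emph{Step 2: embeddings that use few inserted zeros.}
Call an embedding \emph{light} if it uses at most $\delta\rho k$ inserted zeros. There are at most $e^{h(\delta)\rho k}$ choices for the used ones. Given the colours, deleting the unused ones from $W^0$ yields one of at most $\exp(\rho k\log(b_1+1)/b_1)$ words, indexed by the numbers used in each run. Treat each of these words as we treated $W^0$. Except with probability $e^{-c\delta\rho k}$, it is contained in a uniform word of length $(1+3\delta\rho)k$. Since $b_1$ is large, a union bound and Lemma~\ref{lem:first}(b) apply. By the choice of $\delta$, with probability at least $0.99-o(1)$,
\begin{equation}\label{eq:step2}
\#\{\text{light embeddings of $Y$ in }AW^0B\}\le e^{\rho k/(2g)}Z(AWB,Y).
\end{equation}

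\medskip\noindent\emph{Step 3: visible words have few long runs.}
Call a word \emph{ordinary} if at most $C_2\rho k$ of its letters lie in runs of zeros longer than $\delta b_1/4$. The set of positions in such runs is a union of long intervals. So the words of length $|\widehat W|$ that are not ordinary have density at most $2^{-C_2\rho k}e^{\epsilon_1k}$, where $\epsilon_1\to0$ as $b_1\to\infty$. Since $\frac12C_2\log2>340\Lambda$, Lemma~\ref{lem:chain}(b) and Markov's inequality give, with probability $1-o(1)$,
\begin{equation}\label{eq:step3}
\brac{V\text{ is not ordinary}}\le e^{-t}\qquad\text{for embeddings in }A\widehat WB.
\end{equation}

\medskip\noindent\emph{Step 4: an ordinary word serves few colourings.}
Give colour $j$ to the letters of a word $v$ that lie in a maximal run of zeros with length in $(\delta b_j/4,\,b_j/\rho]$. Say that $v$ \emph{serves} the colouring if $\delta\rho k/4$ of its coloured letters can be assigned, in order, to sections of their own colour, with at most $\rho Q$ letters per section.

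Fix an ordinary $v$. Cut the sequence of its coloured letters into at most $C_2R$ chunks of at most $\rho Q$ letters. Put $\epsilon=\delta/(8C_2+8)$, and call a colour \emph{frequent} in a chunk if it occurs there at least $\epsilon\rho Q$ times. An assignment involves at most $(C_2+1)R$ pairs of a chunk and a section. The pairs in which the section's colour is not frequent account for at most $\delta\rho k/8$ letters. So if $v$ serves the colouring, there are $\lceil\delta R/8\rceil$ sections, and a nondecreasing sequence of chunks, such that each section's colour is frequent in its chunk. A chunk has at most $1/\epsilon$ frequent colours. The probability that $v$ serves the colouring is thus at most
\[
2^{(C_2+2)R}(\epsilon K)^{-\delta R/8}\le e^{-2R},
\]
since $K$ is large.

The pair $(Y,E)$ is independent of the colours. By a union bound, with probability $1-o(1)$ no ordinary factor of $Y$ of length at most $2k$ that follows an entry point in $E$ serves the colouring.

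\medskip\noindent\emph{Step 5: conclusion.}
Call an inserted run \emph{exceptional} if fewer than a third of the letters of its cell are zeros. Since $b_1$ is large, with probability at least $0.99$ the exceptional runs have total length at most $\delta\rho k/8$. On this event, we claim that if $v$ is ordinary and does not serve the colouring, then at least half of its embeddings in $W^0$ are light.

An inserted run $0^{b_j}$ receives letters from at most one run of $v$. Let $u$ be the length of that run of $v$. The inserted runs with $u\le\delta b_j/4$ receive at most $\delta\rho k/4$ letters in total. So do those with $\delta b_j/4<u\le b_j/\rho$, because $v$ does not serve the colouring.

For the case $u>b_j/\rho$, take a uniform embedding of $v$ and condition on the positions of its ones. A run of length $u$ is then placed uniformly among the $n_0\ge u$ zeros of an interval of $W^0$. Consider the inserted runs shorter than $\rho u$ that meet this interval. All but the last have their whole cell inside it. So the non-exceptional ones contain at most $3\rho n_0+\rho u$ of its zeros, and receive at most $4\rho u$ letters on average. Summing over the long runs of $v$ and adding the exceptional runs, the expected contribution of this case is at most $4\rho\,C_2\rho k+\delta\rho k/8\le\delta\rho k/4$. Markov's inequality proves the claim.

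All the events above hold together with probability at least $0.95-o(1)$. Suppose that they do, and that $\brac{m\notin E}<e^{-t}$. Since $W^0\preceq\widehat W$, by \eqref{eq:step3} at most $2e^{-t}Z(A\widehat WB,Y)$ embeddings in $AW^0B$ have $m\notin E$ or a visible word that is not ordinary. At least half of the others are light. By \eqref{eq:step2} and the second part of \eqref{eq:step1},
\[
Z(AW^0B,Y)\le\big(2+2e^{\rho k/(2g)}\big)Z(AWB,Y).
\]
This contradicts the first part of \eqref{eq:step1}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:letter}}

Keep $a_1,c_1$ and $C_1$ from Lemmas~\ref{lem:first} and~\ref{lem:rich}. Put $\lambda=10C_1+20$. Take $\iota$ as in Proposition~\ref{prop:cheap}, with $(10C_1+7)\iota<c_1$, and put $\delta=\iota/(200\Lambda)$. For large $k$, set
\[
k'=k+\lceil\delta k\rceil,\qquad R=\lceil10\iota k\rceil,\qquad t=C_1R,\qquad K=\lceil e^{3\iota k}\rceil,\qquad J=K^2.
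\]
Given $w\in\{0,1\}^k$, say that a word $v$ \emph{covers} $u\in\{0,1\}^{k'}$ if
\[
Z(u,v)\ge e^{(\lambda-2)\iota k}Z(w,v).
\]
Call $w$ \emph{typical} if the following holds for every $\ell\in[a_1k,k]$ and every $\cH\subseteq\{0,1\}^{k'}$ of density at least $0.1$. Except with probability $k^{-100}$, a uniform $v$ of length $\ell$ covers at least $e^{-2\iota k}2^{k'}$ words of $\cH$.

\medskip\noindent\emph{Step 1: a uniform word is typical with probability $1-o(1)$.}
Apply Lemma~\ref{lem:robust} to the points $(a,s,\iota)$ of Proposition~\ref{prop:cheap}. Shrink each $\eta$ so that $f\le f(a)+\iota/2$ on $[a-\eta,a+\eta]$. Finitely many of these intervals cover $[a_1,1/2+\eta_0]$ for some $\eta_0>0$.

If $\ell/k>1/2+\eta_0$, then $Z(w,v)=0$ for all but an exponentially small fraction of pairs $(w,v)$, and such a $v$ covers every word. Otherwise $\ell/k$ lies in one of the intervals. By \eqref{eq:upper}, all but an exponentially small fraction of pairs have $Z(w,v)\le e^{(f(a)+\iota)k}$. For these pairs, $v$ covers every $u$ with $(u,v)\in\cG$. By Markov's inequality, for all but an $o(1)$ fraction of words $w$, the exceptional $v$ have exponentially small density for every $\ell$.

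It remains to bound the set of $v$ for which fewer than $e^{-2\iota k}2^{k'}$ words $u\in\cH$ have $(u,v)\in\cG$. Suppose its density is at least $k^{-101}$. Apply Lemma~\ref{lem:robust}(b) to the uniform laws on $\cH$ and on this set. The coupling gives probability $1-o(1)$ to a set of density at most $e^{-2\iota k}$. Its deficiency is therefore at least $(2\iota-o(1))k$, which exceeds $(\iota+\delta)k$. This is a contradiction.

\medskip\noindent\emph{Step 2: a rare set of tuples.}
Let $\cB$ consist of the tuples $(w,y^1,\dots,y^K)$ of words of length $Jk$ with the following property. Write $w=w_1\cdots w_J$ with $|w_j|=k$. A prefix of each $y^i$ can be cut into pieces $v^i_1,\dots,v^i_J$ of length at most $k$ so that, for at least $J/10$ indices $j$:
\begin{itemize}
\item $w_j$ is typical, and $|v^i_j|\ge a_1k$ for every $i$;
\item given $w_j$, the words covered by none of $v^1_j,\dots,v^K_j$ have density at least $0.1$.
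\end{itemize}
Fix $w$, the lengths of the pieces, and an index $j$ satisfying the first condition. Reveal $v^1_j,\dots,v^K_j$ in turn. At most $e^{2\iota k}\le K/2$ of them can each cover $e^{-2\iota k}2^{k'}$ new words. By typicality, the second condition has probability at most $2^Kk^{-50K}$. Different indices $j$ are independent, so $\cB$ has density at most
\[
(k+1)^{JK}\,2^J\,(2k^{-50})^{KJ/10}\le e^{-J(K+1)}.
\]
Insert a uniform word $W=W_1\cdots W_J$ of length $Jk$ at the cut. The event of Lemma~\ref{lem:chain}(b) for this set $\cB$ has probability at most
\begin{equation}\label{eq:small}
CK^2(Jk)^2e^{-K^2}.
\end{equation}

\medskip\noindent\emph{Step 3: the same event is more likely than this.}
Let $V_j$ be the visible word in $W_j$. Let $\cH_j$ be the set of $u\in\{0,1\}^{k'}$ such that replacing $W_j$ by $u$ raises $L$ by at most $\iota k$. By symmetry, resampling $W_j$ does not raise $L$ with probability at least $1/2$. Applying \eqref{eq:lip} to the other $\lceil\delta k\rceil$ letters, we see that $\cH_j$ has mean density at least $0.49$. So its density is at least $0.2$ with probability at least $0.36$.

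Call $j$ \emph{good} if this holds, $W_j$ is typical, and $\brac{|V_j|<a_1k}\le e^{-c_1k}$. By Step 1 and Lemma~\ref{lem:first}(a), each $j$ is good with probability at least $1/3$. So at least $J/10$ indices are good with probability at least $1/4$. By Lemma~\ref{lem:rich}, with probability at least $0.15$ this happens and \eqref{eq:rich} holds. Fix such a realization.

Call an embedding \emph{regular} if, for every good $j$, the word $V_j$ has length at least $a_1k$ and covers at most $2^{k'}/(10K)$ words of $\cH_j$. By \eqref{eq:replace}, $\brac{V_j\text{ covers }u}\le e^{-(\lambda-3)\iota k}$ for every $u\in\cH_j$. By Markov's inequality, the fraction of embeddings that are not regular is at most
\[
Je^{-c_1k}+10JKe^{-(\lambda-3)\iota k}\le e^{-t}/2.
\]

Draw $K$ embeddings in turn. The earlier entry points are within distance $Jk$ of at most $3KJk\le e^R$ integers. By \eqref{eq:rich}, each new embedding is regular and avoids these integers with probability at least $e^{-t}/2$. For each good $j$, any $K$ regular embeddings leave uncovered a subset of $\cH_j$ of density at least $0.1$. So the event in Step 2 has probability at least $0.15\,(e^{-t}/2)^K$.

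Since $t=O(k)$ and $K$ is exponential in $k$, this contradicts \eqref{eq:small}. \qed

\section{Lower Bounds for the Null Model}\label{sec:lower}

Fix $\alpha\in(0,1/2)$. Expectations in this section are taken in a single finite model.

\begin{proof}[Proof of the null lower bound in Theorem~\ref{thm:gaps}]
Let $C_3$ be a Lipschitz constant of $x\mapsto xf(\alpha/x)$ near $x=1$. Take $k_0$ from Proposition~\ref{prop:letter} with $\Lambda=C_3+2$.

Define a slot law $\pi_0$ as follows. With a small fixed probability, choose a uniform length in $\{0,\dots,k_0\}$ and a uniform word of that length. Otherwise choose a fair letter. A concatenation of such slots is uniform given its length. Let $\ell_0$ be the mean slot length.

For a nonnegative vector $\theta$ indexed by the pairs $w\preceq w'$ with $|w'|=|w|+1\le k_0$, put
\[
\pi_\theta=\pi_0+\sum\theta_{w,w'}(\delta_{w'}-\delta_w),\qquad|\theta|=\sum\theta_{w,w'}.
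\]
For small $\tau$ and $|\theta|\le\tau$, this is a probability law with mean length $\ell_0+|\theta|$. Also $\KL(\pi_\theta\,\|\,\pi_0)\le C_4\tau^2$, because $\pi_0$ charges every word of length at most $k_0$.

Let $X$ consist of $n$ slots with law $\pi_\theta$, and put $N=n(\ell_0+\tau)$ and $M=\lfloor\alpha N\rfloor$. For $\theta=0$ we have $|X|/N\to x=\ell_0/(\ell_0+\tau)$ in probability, so
\[
\E_0L=Nxf(\alpha/x)+o(n)\ge Nf(\alpha)-C_3n\tau-o(n).
\]
The derivative of $\E_\theta L$ in $\theta_{w,w'}$ is $n\,\E[\Delta(w')-\Delta(w)]$, computed with $n-1$ slots. Proposition~\ref{prop:letter} applies for large $n$, so at every $\theta$ some partial derivative is at least $\Lambda n$. Hence the maximum of $\E_\theta L-(\Lambda-1)n|\theta|$ over $|\theta|\le\tau$ is attained at a point with $|\theta|=\tau$. At that point,
\[
\E_\theta L\ge Nf(\alpha)+n\tau-o(n),\qquad|X|/N\to1\ \text{ in probability}.
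\]
Apply \eqref{eq:DV} conditionally on $|X|$. The mean conditional deficiency of $X$ is at most $C_4n\tau^2$. Letting $n\to\infty$ gives
\[
q\fnull^{(q)}(\alpha)\ge qf(\alpha)+\frac{q\tau-C_4\tau^2}{\ell_0+\tau}.
\]
For small $q$, take $\tau=q/(2C_4)$.
\end{proof}

\begin{proof}[Proof of the null lower bound in Theorem~\ref{thm:var}]
Let $M=\lfloor\alpha N\rfloor$, and let $F(n)$ be the mean of $L$ when $|X|=n$. By Proposition~\ref{prop:conc}, the increments of $F$ near $N$ are at most a constant $C_5$. Apply Proposition~\ref{prop:letter} with $\Lambda=C_5+2$ to $n=N-k_0$ fair one-letter slots. One of the two resulting words, say $u$, satisfies
\[
|\E L(AuB,Y)-F(n+|u|)|\ge1.
\]
Let $X'$ be the prefix of $X$ of length $n+|u|$, and let $L'=L(X',Y)$. Let $\varphi$ be the number of occurrences of $u$ as a factor of $X'$, divided by its mean. The last display says that $|\Cov(L',\varphi)|\ge1$.

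The difference $L-L'$ lies in $[0,N]$ and has mean at most $C_5k_0$. The variable $\varphi$ is bounded, and by the bounded differences inequality $|\varphi-1|\le N^{-1/3}$ except with probability $2e^{-cN^{1/3}}$. So $\Cov(L-L',\varphi)\to0$. Since $\Var\varphi\le C/N$, Cauchy--Schwarz gives $\Var L\ge cN$.
\end{proof}

\section{Open Problems}\label{sec:open}

Theorems~\ref{thm:gaps} and~\ref{thm:var} determine orders of magnitude but not constants. The null lower bounds come from a compactness argument and give no explicit value.

\begin{problem}
In the null model, does $N^{-1}\Var L$ converge to a limit $\sigma^2(\alpha)$, with $\fnull^{(q)}=\fnull+\sigma^2q/2+o(q)$? Does $L$ satisfy a central limit theorem?
\end{problem}

Corollary~\ref{cor:chain} shows that $q\mapsto q\fnull^{(q)}(\alpha)$ has no affine piece starting at $q=0$ or at $q=1$. It does not exclude affine pieces elsewhere.

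\begin{problem}
Is this function strictly convex on $(0,\infty)$? Is it real-analytic there?
\end{problem}

\begin{thebibliography}{AHM12}

\bibitem[AHM12]{AHM} S. Amsalu, C. Houdr\'e and H. Matzinger. Sparse long blocks and the variance of the longest common subsequences in random words. arXiv:1204.1009.

\bibitem[Day77]{Day} D. E. Daykin. A lattice is distributive iff $|A||B|\le|A\vee B||A\wedge B|$. \emph{Nanta Math.} 10 (1977), 58--60.

\bibitem[DS88]{DS} B. Derrida and H. Spohn. Polymers on disordered trees, spin glasses, and traveling waves. \emph{J. Stat. Phys.} 51 (1988), 817--840.

\bibitem[JP26]{JP} R. Jeong and F. Pernice. The Random Subsequence Model and uniform codes for the deletion channel. arXiv:2604.07234.

\bibitem[JS20]{JS} S. Janson and W. Szpankowski. Hidden words statistics for large patterns. arXiv:2003.09584.

\bibitem[Jun22]{Junk} S. Junk. Fluctuations of partition functions of directed polymers in weak disorder beyond the $L^2$-phase. arXiv:2202.02907.

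\bibitem[LM09]{LM} J. Lember and H. Matzinger. Standard deviation of the longest common subsequence. \emph{Ann. Probab.} 37 (2009), 1192--1235.

\bibitem[Mar96]{Mar} K. Marton. Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration. \emph{Ann. Probab.} 24 (1996), 857--866.

\bibitem[PIW24]{PIW} F. Pernice, B. Isik and T. Weissman. Mutual information upper bounds for uniform inputs through the deletion channel. \emph{IEEE Trans. Inform. Theory} 70 (2024), 4599--4610.

\bibitem[Sun26]{Sun} B. Sun. Cubic information rates for i.i.d.\ inputs at high deletion probabilities. arXiv:2612.17815.

\bibitem[Wat94]{Wat} M. S. Waterman. Estimating statistical significance of sequence alignments. \emph{Philos. Trans. Roy. Soc. London Ser. B} 344 (1994), 383--390.

\end{thebibliography}

\end{document}
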